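\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\EE}{\mathcal E_\hbar}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Flat Triangles and Strict Quantization of the Iwasawa Subgroup of $SU(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bieliavsky and Massar which provides an
associative left-invariant three-point kernel on the subgroup $AN$ of $SU(1,n)$.
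The kernel comes from Weyl's by a transposition and a dilation, and it is invariant
because its phase is twice the symplectic area of a flat triangle in $\C^{n+1}$.
\end{abstract}

\section*{Introduction}

In \cite{R1}, Rieffel deforms an algebra on which $\R^d$ acts by inserting the
action into the integral formula for Weyl's product. Algebraically, this works
because the product is associative and its kernel is translation invariant. To do
the same for a non-Abelian group $R$, a problem posed in \cite{R2}, one first needs
an associative product
$$
(u\star v)(p_0)=\int_{R\times R}K(p_0,p_1,p_2)\,u(p_1)\,v(p_2)\,dp_1\,dp_2
$$
with a left-invariant kernel. Building on \cite{Bi1}, Bieliavsky and Massar
\cite[Theorem~3.1]{BM} found one on the Iwasawa subgroup $R=AN$ of $SU(1,n)$. Their
product is Weyl's product conjugated by an operator $T_\hbar$ which becomes a change
of variables after a partial Fourier transform.

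We know of two routes to this kernel. In \cite{BM}, it comes out of a long chain of
Fourier integrals, in the course of which three Dirac measures are evaluated. Its
invariance is explained there by a formal star-representation argument. In
\cite{BG} (see also \cite[Section~3]{BGGS}), Bieliavsky and Gayral build an
equivariant operator calculus from an induced representation, and obtain the tracial
variant of the kernel as the distributional trace of a product of three unbounded
operators. Following Weinstein \cite{W}, they describe the phase as the area of the
geodesic triangle with prescribed midpoints in a curved symplectic symmetric space.
A recent account of the subject is \cite{Bi3}.

In this note, we prove all three parts of the theorem of \cite{BM} (see
Theorem~\ref{THM}) from two observations.
\begin{enumerate}
\item[(a)] The transpose of $T_\hbar^{-1}$ is $T_\hbar$ again, up to a Jacobian
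factor. When $u\star v$ is paired with a test function, all three functions therefore
undergo the same substitution, and the kernel can be read off from Weyl's.
\item[(b)] The phase is Weyl's flat phase on $\C^{n+1}$, evaluated at rescaled points
of an $R$-orbit. It is invariant because $SU(1,n)$ acts on $\C^{n+1}$ by linear
symplectic maps.
\end{enumerate}
No Dirac measure, star representation, operator calculus or midpoint map is needed,
and every step is an absolutely convergent integration. Beyond elementary Fourier
analysis, we use only the classical fact, also assumed in \cite{BM}, that the Schwartz
space is an algebra under Weyl's product. The integral formula is proved for all
Schwartz functions, as asserted in \cite{BM}. Three normalizations in the formula
printed there need correcting (see Remark~\ref{NORM}).

The operator $T_\hbar$ and the kernel are those of \cite{BM}. Studying a product
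through its trilinear form is standard practice (compare \cite{W}). So is the passage
from $\C^{n+1}$ to complex hyperbolic space \cite{Go}, which Baguis and Cahen
\cite{BC} extend to other symplectic symmetric spaces. For $n=1$, an open orbit of $R$
in a symplectic plane is used in \cite{BTY} to study another product, that of Rankin
and Cohen. We have not found the derivation (a) or the identity (b) in the literature.

The plan is the following.
\begin{enumerate}
\item[\ref{GROUP}]{\bf The Iwasawa subgroup of $SU(1,n)$}\\
We write $R$ as a matrix group and compute one of its orbits in $\C^{n+1}$.
\item[\ref{PHASE}]{\bf Recognizing the phase}\\
We introduce the kernel and prove (b).
\item[\ref{STRICT}]{\bf Strict quantization}\\
We define the algebra, prove (a), and deduce the theorem.
\item[\ref{ONE}]{\bf The case $n=1$}
\item[\ref{TRACE}]{\bf Remark on the tracial kernel}
\end{enumerate}

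\section{The Iwasawa subgroup of $SU(1,n)$}\label{GROUP}

\subsection{Notations}

Let $n\geq1$. We regard $V=\C^{n-1}$ as a real vector space with symplectic form
$\Omega(x,x')=\im(x^*x')$. We realize $SU(1,n)$ as the special unitary group of the
Hermitian form
$$
h\big((\alpha,x,\beta),(\alpha',x',\beta')\big)=\bar\alpha\beta'+x^*x'+\bar\beta\alpha'
$$
on $\C^{n+1}=\C\oplus V\oplus\C$. This group preserves the real symplectic form
$\omega=\im h$. The Lie algebra $\cR$ of its {\bf Iwasawa subgroup} $R=AN$ consists of
the matrices
$$
p=(a,x,z)=aH+x+zE=\begin{pmatrix}a&-x^*&-2iz\\0&0&x\\0&0&-a\end{pmatrix}
\qquad(a,z\in\R,\ x\in V).
$$
Thus $[H,x]=x$, $[H,E]=2E$ and $[x,x']=\Omega(x,x')E$, as in \cite{BM}. The coefficient
of $E$ in $[p,p']$ extends $\Omega$ to a symplectic form on $\cR$:
\begin{equation}\label{OMEGA}
\Omega(p,p')=\Omega(x,x')+2(az'-a'z).
\end{equation}
We identify $\cR$ with $R$ by the {\bf Iwasawa coordinates}
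$$
\cI(p)=\exp(aH)\exp(x+zE)=
\begin{pmatrix}e^a&-e^ax^*&-e^a(\frac12|x|^2+2iz)\\0&1&x\\0&0&e^{-a}\end{pmatrix},
$$
and we write $dp=da\,dx\,dz$.

\subsection{An orbit in $\C^{n+1}$}

Let $o=(-\frac12,0,1)$, so that $h(o,o)=-1$, and set
\begin{equation}\label{GAMMA}
\gamma(p)=\cI(p)\,o=\Big(-e^a\big(\tfrac12(1+|x|^2)+2iz\big),\ x,\ e^{-a}\Big).
\end{equation}

\begin{lem}\label{ORBIT}
For $p=(a,x,z)$ and $p'=(a',x',z')$ in $R$, one has
\begin{align}
\omega(\gamma(p),\gamma(p'))&=\Omega(x,x')+2e^{a-a'}z-2e^{a'-a}z',\label{PAIR}\\
p\cdot p'&=\big(a+a',\ e^{-a'}x+x',\ e^{-2a'}z+z'+\tfrac12e^{-a'}\Omega(x,x')\big).\label{LAW}
\end{align}
\end{lem}

\Pf
Inserting (\ref{GAMMA}) into $\im h$ gives (\ref{PAIR}). The last two components of
$\gamma(p\cdot p')=\cI(p)\gamma(p')$ are $x'+e^{-a'}x$ and $e^{-a-a'}$, and the first
has imaginary part $-2e^{a+a'}z'-e^a\Omega(x,x')-2e^{a-a'}z$. Comparison with
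(\ref{GAMMA}) gives (\ref{LAW}).
\EPf

\begin{rmk}{\rm
Differentiating (\ref{PAIR}) once in $p$ and once in $p'$, at $p=p'$, gives
$\gamma^*\omega=\Omega$. Now $\gamma$ is a section of the circle bundle
$\{h(\zeta,\zeta)=-1\}$ over complex hyperbolic space, so $\gamma^*\omega$ is a
constant multiple of the K\"ahler form. This recovers the fact, proved in \cite{BM} by
means of root spaces, that $\cI$ is a Darboux chart. We will not need it.
}\end{rmk}

\section{Recognizing the phase}\label{PHASE}

Indices are taken modulo $3$. On any symplectic vector space, with form $\sigma$,
{\bf Weyl's phase} is
$$
S^0(y_0,y_1,y_2)=\sum_j\sigma(y_j,y_{j+1}),
$$
which is twice the symplectic area of the triangle $y_0y_1y_2$. We use this notation
on $(V,\Omega)$, on $(\cR,\Omega)$ and on $(\C^{n+1},\omega)$. Given three points
$p_j=(a_j,x_j,z_j)$, put
$$
t_0=a_1-a_2,\qquad t_1=a_2-a_0,\qquad t_2=a_0-a_1,\qquad c_j=\cosh t_j .
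$$
Then $t_0+t_1+t_2=0$ and, by (\ref{OMEGA}),
\begin{equation}\label{FLAT}
S^0(p_0,p_1,p_2)=S^0(x_0,x_1,x_2)-\sum_j2t_jz_j .
\end{equation}

\begin{dfn}
The {\bf phase} and the {\bf amplitude} are the functions on $R^3$ given by
$$
S=S^0(c_0x_0,c_1x_1,c_2x_2)-\sum_j\sinh(2t_j)\,z_j,
\qquad
\Theta=\cosh(2t_0)\,(c_1c_2)^{2n-2}.
$$
\end{dfn}

\begin{prop}\label{AREA}
One has $S(p_0,p_1,p_2)=S^0\big(c_0\gamma(p_0),\,c_1\gamma(p_1),\,c_2\gamma(p_2)\big)$.
\end{prop}

\Pf
By (\ref{PAIR}), the right-hand side is $S^0(c_0x_0,c_1x_1,c_2x_2)$ plus a linear form
in $z_0,z_1,z_2$. The coefficient of $z_0$ is
$$
c_0\big(2c_1e^{t_2}-2c_2e^{-t_1}\big)=c_0\big(e^{t_1+t_2}-e^{-t_1-t_2}\big)=-\sinh(2t_0).
$$
The other two follow by cyclic symmetry.
\EPf

\section{Strict quantization}\label{STRICT}

Fix $\hbar>0$. Let $\cS$ be the Schwartz space of the vector space $\cR$, let $\cS'$
be its dual, and let $\langle\,,\rangle$ be the bilinear pairing between them.
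{\bf Weyl's product} is
$$
(f_1\star^W_\hbar f_2)(p_0)=C_\hbar\int e^{\frac{2i}{\hbar}S^0(p_0,p_1,p_2)}
f_1(p_1)f_2(p_2)\,dp_1\,dp_2 .
$$
The usual constant is $C_\hbar=4(\pi\hbar)^{-2n}$, but its value plays no role. It is
classical that $\star^W_\hbar$ maps $\cS\times\cS$ into $\cS$ and is associative
\cite{GV,Ha}.

We use the partial Fourier transform
$$
Ff(a,x,t)=\hat f(a,x,t)=\int e^{-\frac{4i}{\hbar}tz}f(a,x,z)\,dz,
$$
which is an automorphism of $\cS$ and of $\cS'$. We also use the following
diffeomorphism of $\cR$ and its Jacobian:
$$
\phi(a,x,t)=\Big(a,\ \frac{x}{\cosh t},\ \tfrac12\sinh 2t\Big),
\qquad J(t)=\frac{\cosh 2t}{(\cosh t)^{2n-2}} .
$$

\begin{lem}\label{SCHWARTZ}
If $f\in\cS$, then $f\circ\phi$ and $J\cdot(f\circ\phi)$ belong to $\cS$.
\end{lem}

\Pf
Let $\cP$ be the algebra generated by the polynomials in $(a,x,t)$ together with
$\sinh t$, $\cosh t$ and $1/\cosh t$. It is stable under differentiation, and it
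contains $J$ and the components of $\phi$. We have $|x|\leq|\phi|\cosh t$ and
\begin{equation}\label{COSH}
|t|\leq|\sinh t|\leq\cosh t\leq1+|\tfrac12\sinh2t|,
\end{equation}
so each $m\in\cP$ is bounded by a polynomial in $|\phi|$. Hence the functions
$m\cdot(f\circ\phi)$, with $m\in\cP$ and $f\in\cS$, are bounded. Their linear span is
stable under differentiation and under multiplication by polynomials, so it lies in
$\cS$.
\EPf

For $f\in\cS$, the function $\hat f\circ\phi^{-1}$ is bounded, hence tempered. As in
\cite{BM}, we may therefore define a linear injection and its image by
$$
\tau_\hbar:\cS\to\cS',\qquad\tau_\hbar f=F^{-1}(\hat f\circ\phi^{-1}),
\qquad\EE=\tau_\hbar\cS .
$$
The inverse $T_\hbar:\EE\to\cS$ is given by $T_\hbar u=F^{-1}(\hat u\circ\phi)$, and
Lemma~\ref{SCHWARTZ} shows that $\cS\subset\EE$.

\begin{lem}\label{TRANSPOSE}
For $w\in\cS$, set $\tau'_\hbar w=F^{-1}\big(J\cdot(\hat w\circ\phi)\big)\in\cS$. Then
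$\langle\tau_\hbar f,w\rangle=\langle f,\tau'_\hbar w\rangle$ for all $f\in\cS$.
\end{lem}

\Pf
By Parseval's formula, the two sides are $\frac{2}{\pi\hbar}$ times
$$
\int(\hat f\circ\phi^{-1})(a,x,-t)\,\hat w(a,x,t)
\qquad\mbox{and}\qquad
\int\hat f(a,x,-t)\,J(t)\,(\hat w\circ\phi)(a,x,t).
$$
The change of variables $\phi$ commutes with $t\mapsto-t$, so it turns the first
integral into the second.
\EPf

\begin{thm}[Bieliavsky--Massar]\label{THM}\mbox{}
\begin{enumerate}
\item[(i)] The space $\EE$ is an associative algebra under
$u\star_\hbar v=\tau_\hbar(T_\hbar u\star^W_\hbar T_\hbar v)$.
\item[(ii)] If $u,v\in\cS$, then $u\star_\hbar v$ is the bounded continuous function
\begin{equation}\label{PRODUCT}
(u\star_\hbar v)(p_0)=C_\hbar\int_{\cR\times\cR}\Theta(p_0,p_1,p_2)\,
e^{\frac{2i}{\hbar}S(p_0,p_1,p_2)}\,u(p_1)\,v(p_2)\,dp_1\,dp_2 .
\end{equation}
Here one integrates first in $(z_1,z_2)$ and then in the other variables, and both
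stages converge absolutely. If $u$ and $v$ have compact support, the order is
immaterial.
\item[(iii)] The group law of $R$ in Iwasawa coordinates is (\ref{LAW}). The phase $S$
and the amplitude $\Theta$ are invariant under the diagonal left action of $R$, and
$dp$ is a left Haar measure.
\end{enumerate}
\end{thm}

\Pf
(i) The product is that of $(\cS,\star^W_\hbar)$, transported by the linear bijection
$\tau_\hbar:\cS\to\EE$.

\smallskip
(ii) Write $d\mu=\prod_{j=0}^2da_j\,dx_j$. For $f_0,f_1,f_2\in\cS$, formula
(\ref{FLAT}) and Fubini's theorem give
$$
\langle f_1\star^W_\hbar f_2,f_0\rangle=
C_\hbar\int e^{\frac{2i}{\hbar}S^0(x_0,x_1,x_2)}\prod_{j=0}^2\hat f_j(a_j,x_j,t_j)\,d\mu .
$$
Put $u_1=u$ and $u_2=v$, and let $u_0\in\cS$ be a test function. Take
$f_0=\tau'_\hbar u_0$, $f_1=T_\hbar u_1$ and $f_2=T_\hbar u_2$. By
Lemma~\ref{TRANSPOSE}, the left-hand side is $\langle u\star_\hbar v,u_0\rangle$. On
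the right, replace each $x_j$ by $c_jx_j$. Since $J(t_0)(c_0c_1c_2)^{2n-2}=\Theta$, we
get
\begin{equation}\label{WEAK}
\langle u\star_\hbar v,u_0\rangle=
C_\hbar\int\Theta\,e^{\frac{2i}{\hbar}S^0(c_0x_0,c_1x_1,c_2x_2)}
\prod_{j=0}^2\hat u_j(a_j,x_j,\tfrac12\sinh2t_j)\,d\mu .
\end{equation}
By definition,
$$
\hat u_j(a_j,x_j,\tfrac12\sinh2t_j)=\int e^{-\frac{2i}{\hbar}\sinh(2t_j)z_j}\,u_j(p_j)\,dz_j .
$$
So (\ref{WEAK}) is formula (\ref{PRODUCT}) tested against $u_0$, provided that the
integration in $p_0$ may be done last.

To justify this, note that $\cosh2t_0\leq e^{2|t_1|+2|t_2|}\leq16c_1^2c_2^2$, whence
$\Theta\leq16(c_1c_2)^{2n}$. As $\hat u_1$ and $\hat u_2$ decrease rapidly,
(\ref{COSH}) yields a constant $M$ such that
$$
\Theta\prod_{j=1}^2\big|\hat u_j(a_j,x_j,\tfrac12\sinh2t_j)\big|
\leq M\prod_{j=1}^2\frac{1}{(1+|x_j|)^{2n}\cosh t_j}.
$$
For fixed $p_0$, use $(t_1,t_2)$ as variables in place of $(a_1,a_2)$. The majorant is
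then integrable in $(t_1,t_2,x_1,x_2)$ and independent of $p_0$. Since $u_0$ is
integrable, Fubini's theorem applies. The same majorant shows that the right-hand side
of (\ref{PRODUCT}) is bounded and, by dominated convergence, continuous.

\smallskip
(iii) The group law was computed in Lemma~\ref{ORBIT}. It shows that left translation
by $g\in R$ has a unipotent Jacobian matrix, so it preserves $dp$. It also shows that
this translation fixes each $t_j$, hence each $c_j$ and $\Theta$. It therefore moves
the three vectors $c_j\gamma(p_j)$ by one and the same linear map, namely
$\cI(g)\in SU(1,n)$. This map preserves $\omega$, so $S$ is invariant by
Proposition~\ref{AREA}.
\EPf

\begin{rmk}\label{NORM}{\rm
The proof in \cite{BM} pairs the Fourier variable $\xi$ with $z$ through $\Omega$.
With $t=\hbar\xi/2$, one has $e^{-i\Omega(\xi H,zE)}=e^{-4itz/\hbar}$, and $\phi$
becomes the map $\phi_\hbar$ of \cite{BM}. So $\EE$ and $\star_\hbar$ are the objects
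defined there. The formula printed in the arXiv version of \cite{BM} differs from
(\ref{PRODUCT}) in three places.
\begin{enumerate}
\item[(1)] Its prefactor is $\hbar^{-2\dim\cR}$. It should be the prefactor of Weyl's
product, which is proportional to $\hbar^{-\dim\cR}$.
\item[(2)] It omits the exponent $2n-2=\dim V$ of $c_1c_2$, which comes from the
Jacobian of the dilations.
\item[(3)] Its phase contains $\frac12\sinh(2t_j)z_j$. This must be read as
$\frac12\Omega(\sinh(2t_j)H,z_jE)=\sinh(2t_j)z_j$. Alternatively, taking $2z$ as
coordinate gives the phase exactly as printed, and turns the $\frac12$ of (\ref{LAW})
into $1$. For $n\geq2$ one cannot keep both factors $\frac12$, because
$\sum_j\sinh(2t_j)z_j$ is not invariant.
\end{enumerate}
These corrections are forced, since the product determines its kernel. Our $S$ and
$\Theta$ agree with the later restatement in \cite[Theorem~3.1]{Bi2}. That statement
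gives the formula for compactly supported functions. For Schwartz functions some
convention such as our order of integration is necessary, because $\Theta$ grows
exponentially.
}\end{rmk}

\section{The case $n=1$}\label{ONE}

The proof above includes the group ``$ax+b$'', for which $V=0$. Then
$\Theta=\cosh2(a_1-a_2)$ and $S=-\sum_j\sinh(2t_j)z_j$. In the coordinates $(2a,-z)$,
these are the amplitude and the phase found in \cite{Bi1} and recalled in
\cite[Section~4]{BM}. By (\ref{PAIR}) and Proposition~\ref{AREA}, $S$ is four times the
signed Euclidean area of the plane triangle with vertices $c_j\,(e^{a_j}z_j,\,e^{-a_j})$.

\section{Remark on the tracial kernel}\label{TRACE}

The amplitude $\Theta$ fails to be symmetric only because the whole Jacobian $J$ falls
on the test function. Suppose that $T_\hbar$ is replaced by the unitary operator
$Uu=F^{-1}\big(J^{1/2}\cdot(\hat u\circ\phi)\big)$ on $L^2(\cR)$. Adjoining $J^{1/2}$
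and $1/\cosh2t$ to $\cP$ in Lemma~\ref{SCHWARTZ} gives $U\cS\subset\cS$, and the proof
of Lemma~\ref{TRANSPOSE} shows that the transpose of $U^{-1}$ is $U$. The computation
leading to (\ref{WEAK}) then gives the same phase, with amplitude
$$
\prod_jJ(t_j)^{1/2}\,c_j^{2n-2}=\prod_j(\cosh2t_j)^{1/2}\,c_j^{\,n-1}.
$$
This is the tracial kernel of \cite{Bi2,BG}. Passing from this kernel to deformations
of arbitrary $C^*$-algebras with an action of $R$ is a further step. It goes beyond
the theorem of \cite{BM} and is carried out in \cite{BG}; we do not address it here.

\end{document}
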